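\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thr]{Problem}
\newcommand{\cP}{c_{\mathcal P}}
\newcommand{\cL}{\mathcal L}
\newcommand{\fvs}{\mathrm{fvs}}

\title{Induced forests in planar graphs: beyond the $2/5$ bound, and counterexamples with ratio tending to $12/25$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\cP$ be the largest constant such that every planar graph on $n$ vertices has an induced forest on at least $\cP n$ vertices. The recent disproof of the Albertson-Berman conjecture left this constant between $2/5$ and $25/52$, where the lower bound goes back to Borodin in 1979. We improve both bounds. We prove that every planar graph on $n$ vertices has an induced forest on at least $(5n+3)/12$ vertices, and we construct, for every $k\geq 0$, a planar graph on $52+25k$ vertices whose induced forests have at most $25+12k$ vertices. Hence $5/12\leq \cP\leq 12/25$.
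\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $a(G)$ for the largest order of an induced forest of $G$, we put $\fvs(G)=|V(G)|-a(G)$, and we study
$$
\cP:=\inf\left\{\frac{a(G)}{|V(G)|}: G\text{ is a non-empty planar graph}\right\}.
$$

Albertson and Berman~\cite{AB} conjectured in 1979 that $\cP=1/2$. In the same year, Borodin~\cite{B} proved that planar graphs are acyclically $5$-colourable. Taking the two largest colour classes gives $\cP\geq 2/5$, and to our knowledge this lower bound has not been improved since. More is known under additional hypotheses, for instance for sparse graphs~\cite{AMT}, triangle-free planar graphs~\cite{Le} and planar graphs of larger girth~\cite{DMP,KL}. Dreyer~\cite{D} recently passed the constant $2/5$ in the easier problem where the graph is oriented and only directed cycles are forbidden.

The conjecture was refuted in August 2026 by Jung~\cite{J} and Makarov~\cite{M}, whose graphs have ratios $15/31$ and $37/76$. Cames van Batenburg, Goedgebeur and Jooken~\cite{CGJ} then showed that the smallest counterexamples have $29$ vertices and that $\cP\leq 25/52$. They asked for improvements of the bounds $2/5\leq\cP\leq 25/52$. We improve both.

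\begin{thr}\label{th:lower}
Every planar graph $G$ on $n\geq3$ vertices contains two vertex-disjoint induced forests with at least $(5n+3)/6$ vertices in total. In particular, $a(G)\geq(5n+3)/12$, and $\cP\geq 5/12\approx0.4167$.
\end{thr}

\begin{thr}\label{th:upper}
For every integer $k\geq0$ there is a planar graph $G$ on $52+25k$ vertices with $a(G)\leq25+12k$. In particular, $\cP\leq 12/25=0.48$.
\end{thr}

The proof of Theorem~\ref{th:lower} uses the Four Colour Theorem~\cite{AH} in place of Borodin's theorem. In a $4$-coloured planar graph, the six subgraphs induced by two colours have $3n$ vertices and fewer than $3n$ edges in total. If none of them contains a $4$-cycle, they can be turned into forests by deleting one vertex for every six edges, which gives the constant $5/12$. The main work is to show that two-coloured $4$-cycles cause no further loss.

In Section~\ref{sec:weights} we reduce Theorem~\ref{th:lower} to finding suitable edge weights, and in Section~\ref{sec:lower} we construct these weights. Theorem~\ref{th:upper} is proved in Section~\ref{sec:upper}. Apart from the Four Colour Theorem, nothing in the paper relies on a computer. We do not determine $\cP$, and Section~\ref{sec:open} lists some remaining questions.

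\section{Induced forests from weighted colourings}\label{sec:weights}

For a connected graph $H$, let $\beta(H)=|E(H)|-|V(H)|+1$. Let $\xi(H)$ be the minimum, over all spanning trees $S$ of $H$, of the number of components of $H-E(S)$ with an odd number of edges. We need the following formula from the theory of maximum genus.

\begin{thr}[Nebesk\'y~\cite{N}; see also Xuong~\cite{X}]\label{th:neb}
For every connected graph $H$,
$$\xi(H)=\max_{A\subseteq E(H)}\bigl(\kappa(H-A)+o(H-A)-|A|-1\bigr),$$
where $\kappa$ counts all components and $o$ counts the components $K$ for which $\beta(K)$ is odd.
\end{thr}

If $w$ is a weighting of the edges, $w(H)$ denotes the total weight of a subgraph $H$. For unit weights, the next lemma is the bound conjectured by Dross, Montassier and Pinlou~\cite{DMP}; see Kelly and Liu~\cite{KL} for girth five, and the recent work of Chen, Li and Wang~\cite{CLW} relating feedback vertex sets of planar graphs to signed graphs. The link between feedback vertex sets and the matroid parity problem underlying Theorem~\ref{th:neb} is also known~\cite{UKG}. We claim no novelty for the lemma, and include a short proof of the weighted form that we need.

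\begin{lem}\label{lem:fvs}
Let $H$ be a planar graph with non-negative edge weights $w$ such that every cycle has weight at least $g>0$. Then $\fvs(H)\leq w(H)/g$.
\end{lem}
\begin{proof}
We may assume that $H$ is connected. A connected graph with an even number of edges decomposes into paths of length two~\cite{K}. After adding a pendant edge if necessary, it follows that a connected graph with $m$ edges has a vertex cover of size at most $\lceil m/2\rceil$. Apply this to the components of $H-E(S)$, where $S$ attains $\xi(H)$. Deleting the resulting vertices leaves a subgraph of $S$, so $\fvs(H)\leq(\beta(H)+\xi(H))/2$.

Let $A$ attain the maximum in Theorem~\ref{th:neb}, and let $K_1,\dots,K_r$ be the components of $H-A$. Since $\beta(H)=\sum_i\beta(K_i)+|A|-r+1$, we obtain
$$\fvs(H)\leq\sum_{i=1}^r\left\lceil\beta(K_i)/2\right\rceil.$$
If $\beta(K_i)\geq1$, then a plane drawing of $K_i$ has $\beta(K_i)+1$ faces, and the boundary of each contains a cycle. Every edge lies on at most two faces, so $g(\beta(K_i)+1)\leq2w(K_i)$. Thus $\lceil\beta(K_i)/2\rceil\leq w(K_i)/g$ for every $i$, and the lemma follows.
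\end{proof}

From now on, a \emph{colouring} is a proper vertex colouring with colours $1,2,3,4$. For a plane triangulation $G$, call a triple $(\varphi,X,w)$ \emph{admissible} if
\begin{itemize}[nosep]
\item $\varphi$ is a colouring of $G$;
\item $X$ is an independent set of vertices of degree $4$;
\item $w\colon E(G)\to[0,6]$ gives weight at least $12$ to every induced two-coloured cycle of $G-X$.
\end{itemize}

\begin{lem}\label{lem:two}
If $(\varphi,X,w)$ is admissible for a plane triangulation $G$ on $n$ vertices, then $G$ has two vertex-disjoint induced forests with at least $n-w(G)/36$ vertices in total.
\end{lem}
\begin{proof}
Every two-coloured cycle of $G-X$ has weight at least $12$. Indeed, a chord splits such a cycle into two shorter ones, so by induction its weight is at least $12+12-2\cdot6$.

There are three ways to split the colours into two pairs. Each edge has both its colours in one pair for exactly one of them. So for some splitting, the two subgraphs of $G-X$ induced by the pairs have total weight at most $w(G)/3$. By Lemma~\ref{lem:fvs}, they contain induced forests $F_1$ and $F_2$ which together miss at most $w(G)/36$ vertices of $G-X$.

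We now insert the vertices of $X$ one at a time. Let $v\in X$ have neighbours $x,y,x',y'$ in cyclic order. These use at most three colours and are not in $X$. We may therefore assume that $x$ and $x'$ have the same colour and that neither lies in $F_2$. Add $v$ to $F_2$ if this creates no cycle. Otherwise $y,y'\in F_2$, and the cycle created passes through $yvy'$. It is disjoint from $F_1$ and separates $x$ from $x'$, so $v$ can be added to $F_1$.
\end{proof}

\section{The lower bound $\cP\geq5/12$}\label{sec:lower}

We will show that every plane triangulation on $n\geq 4$ vertices has an admissible triple of weight at most $6(n-3)$. We draw graphs on the sphere, and call the two closed discs bounded by a cycle its \emph{sides}.

\subsection{Triangulations without separating triangles}

Let $P$ be a plane triangulation with at least five vertices and no separating triangle. Then $P$ has minimum degree at least $4$, and the neighbours of a vertex of degree $4$ induce a $4$-cycle, its \emph{link}. The edges at such a vertex form two \emph{pairs} of opposite edges. Given a colouring, a pair is \emph{idle} if neither of its edges lies on a two-coloured cycle of $P$.

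\begin{lem}\label{lem:idle}
The graph $P$ has a colouring in which every vertex of degree $4$ has an idle pair. Moreover, one pair at one such vertex may be prescribed to be idle.
\end{lem}
\begin{proof}
Suppose that $v$ has link $xyx'y'$ and that $\{vy,vy'\}$ is prescribed. Colour the planar graph $(P-v)+yy'$. If $x$ and $x'$ have the same colour, give $v$ the colour missing from its link. The colours of $y$ and $y'$ occur only once on the link, so the prescribed pair is idle.

Otherwise we may assume that $x,y,x',y'$ have colours $1,2,3,4$. If $P-v$ has no $x$--$x'$ path in colours $1,3$, a Kempe change brings us to the previous case. If it has such a path, then by planarity it has no $y$--$y'$ path in colours $2,4$. Make a Kempe change in $P-v$ that gives $y'$ colour $2$, and give $v$ colour $4$. There is still no such $y$--$y'$ path in $P-v$, so the prescribed pair is idle.

Among the colourings in which the prescribed pair, if any, is idle, choose one with the fewest two-coloured cycles. Suppose that a vertex $u$ of degree $4$ has no idle pair. Then its link $zsz's'$ uses only two colours, and there are two-coloured cycles through both $zuz'$ and $sus'$. Give $u$ the one colour that appears neither on $u$ nor on its link. The old cycle through $sus'$ separates $z$ from $z'$ and uses neither the colour of $z$ nor the new colour of $u$. Hence no two-coloured cycle now passes through $zuz'$, and by symmetry none passes through $sus'$. The set of two-coloured cycles has been replaced by a proper subset, a contradiction.
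\end{proof}

The next proposition is the core of the proof. Its marked faces are those along which other triangulations will be attached.

\begin{prop}\label{prop:piece}
Let $P$ be a plane triangulation on $p\geq4$ vertices without separating triangles. Let $M$ be a set of faces, called marked, and let $e,f$ be distinct edges of a face $T\in M$. Then there are an admissible triple $(\varphi,X,w)$, with no vertex of $X$ on a marked face, and a set $M'\subseteq M$ such that:
\begin{enumerate}[(i),nosep]
\item $w(P)\leq6(p-4)+6|M'|$;
\item every face in $M'$ has an edge of weight $6$ and an edge of weight $3$;
\item if $T\in M'$, then $w(e)+\min(w(f),3)\geq6$.
\end{enumerate}
\end{prop}

\begin{proof}
For $P=K_4$ take $X=M'=\emptyset$ and $w=0$. Assume now that $p\geq5$. If $T$ has a vertex of degree $4$, fix one such vertex $v_0$. Let $e_0=e$ if $e$ is incident with $v_0$, and $e_0=f$ otherwise; in both cases $e_0$ is incident with $v_0$. Take $\varphi$ from Lemma~\ref{lem:idle}, prescribing the pair at $v_0$ that does not contain $e_0$ if $v_0$ is defined.

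\medskip\noindent\textbf{Step 1: cutting $P$ into regions.}
A \emph{frame} is an induced $4$-cycle that uses at most three colours. A frame has two opposite vertices of the same colour, and we call any such pair an \emph{axis}. The link of a vertex of degree $4$ is a frame. Two frames are \emph{compatible} if one is contained in a side of the other. Let $\cL$ be an inclusion-maximal family of pairwise compatible frames, containing the link of $v_0$ if $v_0$ is defined.

For each member of $\cL$, take the side that does not contain the face $T$. Any two of these discs are nested or have disjoint interiors. Let $D$ be one of them or the whole sphere. The \emph{region} of $D$ is the subgraph of $P$ drawn in $D$, with the interiors of the maximal discs properly contained in $D$ deleted.

A region $H$ is an induced subgraph of $P$. Its faces are faces of $P$, called its \emph{triangles}, and $j(H)$ quadrilaterals bounded by distinct members of $\cL$, called its \emph{holes}. Each face of $P$ is a triangle of exactly one region. Each member of $\cL$ bounds a hole in exactly two regions, and joining these two regions defines a tree on the set of regions. Hence
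\begin{equation}\label{eq:tree}
\sum_H\bigl(j(H)-2\bigr)=-2.
\end{equation}
Every member of $\cL$ lies in the closure of a hole of $H$. So the edges of $H$ that lie on members of $\cL$ are exactly those on its holes, and every frame contained in $H$ is compatible with all of $\cL$. By maximality,
\begin{equation}\label{eq:max}
\text{every frame contained in $H$ bounds a hole of $H$.}
\end{equation}

Call $H$ \emph{special} if it has a hole bounded by $C=xyx'y'$, with an axis $\{x,x'\}$, and a vertex $v\notin V(C)$ adjacent to both $x$ and $x'$. Otherwise $H$ is \emph{ordinary}. In a special region, the path $xvx'$ splits the side of $C$ containing $H$ into two discs, bounded by $xyx'v$ and $xy'x'v$. If $vy$ is an edge, the first disc consists of two faces, since $P$ has no separating triangle. If not, its boundary is a frame, and the disc is a hole by~\eqref{eq:max}. The same holds for the second disc. Thus $H$ has five vertices and is one of the following:
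\begin{itemize}[nosep]
\item a \emph{wheel} with centre $v$, having one hole and four triangles;
\item a \emph{diamond}, having two holes and two triangles, whose common edge is the only edge not on a hole;
\item a $K_{2,3}$, having three holes and no triangles.
\end{itemize}
In the last two cases the path $xvx'$ lies on a hole.

The centre of a wheel has degree $4$ in $P$. It lies on no member of $\cL$, whereas all its neighbours do, so the centres form an independent set. Also, $T$ is a triangle of a wheel if and only if $v_0$ is defined, and then $v_0$ is the centre of that wheel.

\medskip\noindent\textbf{Step 2: vertices of small degree in an ordinary region.}
Let $H$ be ordinary, let $j=j(H)$, and let $d$ denote degree in $H$. An incidence between a vertex $v$ and a hole has \emph{value} $1$ if the two neighbours of $v$ on the hole have the same colour, and value $2$ otherwise. Let $\gamma(v)$ be the total value at $v$. Every hole has an axis, so it carries total value at most $6$. Call $v$ \emph{active} in $H$ if
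\begin{enumerate}[(a),nosep]
\item $v$ is on no hole and $d(v)=5$; or
\item $v$ is on exactly one hole, $\gamma(v)=1$ and $d(v)=4$; or
\item $v$ is on exactly one hole, $\gamma(v)=2$ and $d(v)=3$.
\end{enumerate}
An active vertex satisfies $6-d(v)=\gamma(v)+1$. We check that every other vertex satisfies $6-d(v)\leq\gamma(v)$.

If $v$ is on no hole, then $d(v)\geq5$, since otherwise its link would bound a hole by~\eqref{eq:max} and $H$ would be special. If $v$ is on exactly one hole, then $d(v)\geq3$ because frames are induced. If moreover $\gamma(v)=1$, then $d(v)\geq4$, since with $d(v)=3$ the third neighbour of $v$ would be adjacent to both vertices of an axis. This settles the vertices on at most one hole.

Suppose that $v$ is on at least two holes. The inequality is clear if $d(v)\geq4$. If $d(v)=3$, then either $v$ is on three holes, or it is on two holes and a triangle, in which case its neighbours do not all have the same colour. In both cases $\gamma(v)\geq3$. If $d(v)=2$, the two holes share both neighbours of $v$ and have different fourth vertices. As $H$ is ordinary, the neighbours have different colours, so $\gamma(v)=4$.

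Euler's formula gives $|E(H)|=3|V(H)|-6-j$. If $s$ is the number of active vertices, then $12+2j=\sum_v(6-d(v))\leq6j+s$, that is,
\begin{equation}\label{eq:active}
s\geq12-4j.
\end{equation}

Every active vertex $v$ has a neighbour $u$ in $H$ such that
\begin{equation}\label{eq:select}
\text{$\varphi(u)$ appears on no other neighbour of $v$ in $H$, and on no hole through $v$.}
\end{equation}
In case (a), the neighbours of $v$ lie on a $3$-coloured $5$-cycle, on which some colour occurs once. In case (b), the two neighbours off the hole have the two colours not used by $v$ and its neighbours on the hole. At most one of these two colours appears on the hole. In case (c), the neighbour off the hole is adjacent to three differently coloured vertices of the hole, so it has the fourth colour. We let $v$ \emph{select} one such edge $vu$ in $H$. This edge is not on a hole.

\medskip\noindent\textbf{Step 3: the weights.}
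Give weight $3$ to all edges on members of $\cL$. Every other edge lies in exactly one region, and we weight it as follows.
\begin{itemize}
\item In an ordinary region, its weight is $2$ minus the number of its ends that select it.
\item In a diamond, its weight is $0$.
\item In a wheel with no marked triangle, all four spokes have weight $0$. We put the centre into $X$.
\item In a wheel with a marked triangle, choose one marked triangle, taking $T$ if possible, and put it into $M'$. Choose an idle pair at the centre, taking the prescribed one at $v_0$. The chosen triangle contains exactly one spoke outside this pair. That spoke has weight $6$ and the other three have weight $0$.
\end{itemize}
The set $X$ is independent, consists of vertices of degree $4$ and avoids the marked faces. Property (ii) is immediate. If $T\in M'$, then $w(e_0)=6$. So either $w(e)=6$, or $e$ is a rim edge and $w(e)=3$, $w(f)=6$. This proves (iii).

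\medskip\noindent\textbf{Step 4: the total weight.}
For a region $H$ with $j$ holes, let $W(H)$ be the sum of $w(\Delta)-6$ over its triangles $\Delta$. Suppose that $H$ is ordinary. Its triangles have at most $4j$ incidences with edges of weight $3$, and each selection lowers the weight of two triangles by $1$. By~\eqref{eq:active},
$$W(H)\leq4j-2s\leq12(j-2).$$
The bound $W(H)\leq12(j-2)$ also holds for a diamond and for a $K_{2,3}$, where $W(H)=0$, and for a wheel with no marked triangle, where $W(H)=-12$. Each of the remaining $|M'|$ wheels has $W(H)=0=12(j-2)+12$. Since $P$ has $2p-4$ faces, \eqref{eq:tree} yields
$$2w(P)=6(2p-4)+\sum_HW(H)\leq12p-48+12|M'|.$$
This proves (i).

\medskip\noindent\textbf{Step 5: two-coloured cycles.}
Let $Z$ be an induced two-coloured cycle of $P-X$. It remains to show that $w(Z)\geq12$. By~\eqref{eq:select}, if both edges of $Z$ at a vertex lie in a region $H$, then that vertex selects neither of them in $H$. Say that $Z$ \emph{crosses} a frame if it has a vertex in the interior of each side.

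Suppose first that $Z$ crosses no member of $\cL$. Orient each edge of the tree of regions towards a side containing $Z$. Then $Z$ lies in a region $H$ which is a sink. If $Z$ has length $4$, it is a frame, and $w(Z)=12$ by~\eqref{eq:max}. Otherwise it has length at least $6$. Then $H$ is ordinary, and every edge of $Z$ has weight at least $2$.

Suppose now that $Z$ crosses some $C_0\in\cL$, and fix a side of $C_0$. Among the discs contained in this side and bounded by a member of $\cL$ that $Z$ crosses, choose a minimal one, $D$, with boundary $C$. Both $Z$ and $C$ are induced, and their common vertices induce a disconnected graph. So they share exactly two opposite vertices $x,x'$ of $C$. The part of $Z$ in $D$ is an $x$--$x'$ path $Q$ whose inner vertices are interior to $D$. Let $H$ be the region that lies in $D$ and has a hole bounded by $C$. By minimality, $Q$ enters no other hole of $H$, so $Q\subseteq H$. We claim that $w(Q)\geq6$.

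If $Q$ has length $2$, then $\{x,x'\}$ is an axis of $C$ and $H$ is special. If $H$ is not a wheel, then $Q$ lies on a hole and has weight $6$. If $H$ is a wheel, its centre lies on $Z$ and so is not in $X$. As $Z$ avoids the chosen idle pair, $Q$ consists of the other pair and has weight $6$.

If $Q$ has length at least $3$, then $H$ has at least six vertices and is ordinary. Only $x$ and $x'$ can select edges of $Q$. For length at least $4$, this gives $w(Q)\geq2\cdot4-2=6$. For length $3$, the neighbour of $x$ on $Q$ has the colour of $x'$, which appears on $C$. By~\eqref{eq:select}, $x$ does not select an edge of $Q$, and likewise neither does $x'$. Again $w(Q)\geq6$.

The two sides of $C_0$ give two edge-disjoint subpaths of $Z$, each of weight at least $6$. Hence $w(Z)\geq12$, and the triple is admissible.
\end{proof}

\subsection{General triangulations}

Each face of $M'$ costs $6$ in Proposition~\ref{prop:piece}(i). We recover this cost by sharing the weights of two of its edges with the triangulation attached there. This is the purpose of the second inequality below.

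\begin{prop}\label{prop:glue}
Let $G$ be a plane triangulation on $n\geq4$ vertices, and let $e,f$ be distinct edges of a face $T$. Then $G$ has an admissible triple $(\varphi,X,w)$, with no vertex of $X$ on $T$, such that
$$w(G)\leq6(n-3)\qquad\text{and}\qquad w(G)-w(e)-\min(w(f),3)\leq6(n-4).$$
\end{prop}
\begin{proof}
We use induction on $n$, and regard $T$ as the outer face. Let $T_1,\dots,T_k$, where $k\geq0$, be the separating triangles whose interiors are inclusion-maximal. These interiors are pairwise disjoint. Let $G_i$ consist of $T_i$ and its interior, and let $n_i=|V(G_i)|$, so that $4\leq n_i<n$. Deleting the interiors of all $T_i$ leaves a triangulation $P$ without separating triangles. It has $p\geq4$ vertices, and $n=p+\sum_i(n_i-3)$.

Apply Proposition~\ref{prop:piece} to $P$ with $M=\{T,T_1,\dots,T_k\}$, obtaining $(\varphi_0,X_0,w_0)$ and $M'$. If $T_i\in M'$, let $e_i$ and $f_i$ be edges of $T_i$ with $w_0(e_i)=6$ and $w_0(f_i)=3$. Otherwise let them be any two edges of $T_i$. Apply the induction hypothesis to $G_i,T_i,e_i,f_i$, obtaining $(\varphi_i,X_i,w_i)$.

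After permuting colours, $\varphi_i$ agrees with $\varphi_0$ on $T_i$, so the colourings combine to a colouring $\varphi$ of $G$. Let $X=X_0\cup\dots\cup X_k$, and give each edge the largest weight assigned to it by $w_0,\dots,w_k$. No vertex of $X$ lies on $T$ or on any $T_i$. Hence $X$ is an independent set of vertices of degree $4$ in $G$. An induced cycle cannot have vertices strictly on both sides of a triangle, so it lies in $P$ or in some $G_i$. Therefore $(\varphi,X,w)$ is admissible.

For the total weight, we have
$$w(G)\leq w_0(P)+\sum_{i=1}^k\Bigl(w_i(G_i)-\sum_{h\in E(T_i)}\min\bigl(w_i(h),w_0(h)\bigr)\Bigr).$$
By the induction hypothesis, the $i$-th summand is at most $6(n_i-3)$, and it is at most $6(n_i-4)$ if $T_i\in M'$. Together with Proposition~\ref{prop:piece}(i), this gives $w(G)\leq6(n-4)$ if $T\notin M'$, and $w(G)\leq6(n-3)$ if $T\in M'$. In the first case both required inequalities hold. In the second case they follow from Proposition~\ref{prop:piece}(iii), since $w\geq w_0$ on $E(P)$.
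\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
The case $n=3$ is trivial. A vertex set that induces a forest still does so after edges are deleted, so we may assume that $G$ is a triangulation with $n\geq4$. By Proposition~\ref{prop:glue} and Lemma~\ref{lem:two}, it has two vertex-disjoint induced forests with at least $n-(n-3)/6=(5n+3)/6$ vertices in total.
\end{proof}

\section{An infinite family showing that $\cP\leq12/25$}\label{sec:upper}

Our construction has three known ingredients. The gadget $R$ and the junction described below are due to Cames van Batenburg, Goedgebeur and Jooken~\cite{CGJ}, whose $52$-vertex graph is the junction of three copies of $R$. The pentagonal bipyramid with two distinguished rim edges was used by Jung~\cite{J}. The new point is that these ingredients can be iterated.

A \emph{$k$-gadget} is a planar graph on $17+25k$ vertices with a distinguished edge, in which every induced forest has at most $9+12k$ vertices, and at most $8+12k$ unless it contains both ends of the distinguished edge.

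Let $I'$ be the icosahedron with one vertex deleted, and let $u_1u_2u_3u_4u_5$ bound its pentagonal face. Let $N$ consist of a path $tbct'$ and two nonadjacent vertices $q,q'$, each adjacent to the whole path. The graph $R$ is obtained by drawing $N$ in the pentagonal face and adding the edges
$$tu_1,\ tu_2,\ tu_3,\quad qu_3,\ qu_4,\quad t'u_4,\ t'u_5,\quad q'u_5,\ q'u_1.$$
Its distinguished edge is $bc$. We include a proof of its key property for completeness.

\begin{lem}[\cite{CGJ}]\label{lem:R}
The graph $R$ is a $0$-gadget.
\end{lem}
\begin{proof}
An induced forest of the icosahedron with $m$ vertices and $r$ components meets exactly $5m-2(m-r)=3m+2r$ of the $20$ faces. So $m\leq6$, and if $m=6$, the forest is a tree meeting every face. Also, the only induced forest of $N$ with more than three vertices is the path $tbct'$.

Let $F$ be an induced forest of $R$. If $F\cap I'$ has at most five vertices, we are done. Otherwise $F\cap I'$ is a tree on six vertices containing an end of every edge of the pentagon. Each of $t,q,t',q'$ has a neighbour in this tree, so no two of them lie in one component of $F\cap N$. The tree contains at least three of the $u_i$, so $t$ or $t'$ has two neighbours in it and is not in $F$. Thus $F\cap N$ has at most three vertices. If it has three and does not contain both $b$ and $c$, it contains two of $t,q,t',q'$, and these must be $q$ and $q'$. Its third vertex is adjacent to both, a contradiction.
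\end{proof}

Let $H_1,H_2,H_3$ be disjoint planar graphs with distinguished edges $b_ic_i$. Their \emph{junction} is formed by adding a vertex $z$ and joining $z$ and $c_{i+1}$ to both $b_i$ and $c_i$, for each $i$ modulo $3$. The seven named vertices induce a $K_4$ on $z,c_1,c_2,c_3$ with $b_i$ placed in the face $zc_ic_{i+1}$. Gluing planar graphs along an edge preserves planarity, so the junction is planar. The union of any two of the sets
\begin{equation}\label{eq:sets}
\{z\},\quad\{b_1,c_1\},\quad\{b_2,c_2\},\quad\{b_3,c_3\}
\end{equation}
contains a triangle. Hence an induced forest contains at most one of these sets.

\begin{lem}\label{lem:gadget}
For every $k\geq0$ there is a $k$-gadget.
\end{lem}
\begin{proof}
Let $B$ consist of a cycle $r_1r_2r_3r_4r_5$ and two nonadjacent vertices joined to all five $r_i$. An induced forest of $B$ has at most three vertices unless it consists of four of the $r_i$. In that case it contains the edge $r_1r_2$ or the edge $r_3r_4$.

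The case $k=0$ is Lemma~\ref{lem:R}. Given a $k$-gadget $R_k$, let $R_{k+1}$ be the junction of $R_k$, $R$ and $B$, where the edge $r_1r_2$ of $B$ is used in the junction. Declare $r_3r_4$ to be the distinguished edge of $R_{k+1}$. This graph is planar and has $(17+25k)+17+7+1=17+25(k+1)$ vertices.

Let $F$ be an induced forest of $R_{k+1}$. Let $\sigma\leq1$ be the number of sets in~\eqref{eq:sets} that $F$ contains. Let $\varepsilon=1$ if $F$ contains both $r_3$ and $r_4$, and $\varepsilon=0$ otherwise. Adding the bounds for $R_k$, $R$, $B$ and $z$ gives
$$|V(F)|\leq(8+12k)+8+3+\sigma+\varepsilon\leq8+12(k+1)+\varepsilon.$$
So $R_{k+1}$ is a $(k+1)$-gadget.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Take the junction of a $k$-gadget and two copies of $R$. It is planar and has $52+25k$ vertices. An induced forest contains at most one of the sets in~\eqref{eq:sets}, so it has at most $(8+12k)+8+8+1=25+12k$ vertices. Letting $k$ tend to infinity gives $\cP\leq12/25$.
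\end{proof}

The case $k=0$ is the graph of~\cite{CGJ}. Already for $k=1$, the ratio is at most $37/77<25/52$.

\section{Open problems}\label{sec:open}

The central question remains unresolved.

\begin{prob}
Determine $\cP$, which is now known to lie in $[5/12,\,12/25]$. Is either endpoint the true value?
\end{prob}

Our weights average about $2$ per edge because a two-coloured $6$-cycle needs weight $12$. Going beyond $5/12$ along these lines would therefore seem to require treating $6$-cycles as we have treated $4$-cycles.

\begin{prob}
What is the largest constant $c$ such that every planar graph on $n$ vertices has two vertex-disjoint induced forests with at least $cn$ vertices in total? Our results give $5/6\leq c\leq24/25$.
\end{prob}

\end{document}
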